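# Algorithmic Information Design with Many Resources: An Approximation Scheme and Its Limits in Singleton Congestion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal private signaling in singleton congestion games is known to be tractable when the number of resources is constant. With many resources, Zhou, Nguyen and Xu conjectured that even the single-state case, the optimal correlated equilibrium of a symmetric game, is NP-hard. We show that the number of resources is no obstacle to near-optimal design.

For symmetric games with polynomial costs of fixed degree, we give a deterministic polynomial-time approximation scheme (PTAS) for the optimal correlated equilibrium. The numbers of agents and resources are arbitrary, and every incentive constraint holds *exactly*. The scheme extends to private signaling with any number of states, provided that the uncertainty has bounded rank and changes costs by bounded factors. Its main ingredient converts approximate obedience into exact obedience at almost the same social cost, without payments.

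Some restriction on the uncertainty is necessary. Under the Small-Set Expansion Hypothesis, with affine costs and unrestricted states it is NP-hard to approximate within any constant below $4/3$, the ratio achieved by simply revealing the state.

## 1 Introduction

A platform that sends drivers to neighborhoods, or jobs to servers, usually knows more about current conditions than its users do. It cannot dictate their choices, but it can advise each user privately. The advice must be *obedient*: a user who believes that the others follow their recommendations must want to follow hers. Finding obedient advice of least social cost is the problem of *optimal private signaling* [2]. Without uncertainty it is the problem of finding an optimal correlated equilibrium, which is NP-hard in many succinct games [3, 4].

Zhou, Nguyen and Xu [1] studied this problem in singleton congestion games (SCGs), where each of $N$ agents chooses one of $R$ resources. They solved it in time $N^{O(R)}$. For large $R$, they conjectured that the optimal correlated equilibrium is NP-hard even in symmetric games, and they singled out affine costs as the most intriguing case. The question goes back to Jiang and Leyton-Brown [5], who could optimize over coarse correlated equilibria of these games but not over correlated equilibria.

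Whatever the complexity of the exact optimum, a designer facing many resources needs to know how much of the value of private advice an efficient algorithm can recover. For affine costs, revealing the state and recommending a pure equilibrium is a $4/3$-approximation, by the price of anarchy bound in [6]. We are not aware of any better guarantee. We show that all but an $\epsilon$ fraction of the optimum can be recovered when the uncertainty is low-dimensional and bounded, and that $4/3$ is conditionally the best possible ratio in general.

### 1.1 An illustrative example.

There are $2m$ agents, $m$ resources with cost $c(n)=n$, and one safe resource with constant cost $2+\delta$, where $0<\delta\le 1/(2m)$. Every pure equilibrium puts two agents on each linear resource and costs $4m$. The designer would prefer one agent on each linear resource and $m$ agents on the safe one, at cost $(3+\delta)m$. This plan is nearly obedient, since a safe agent gains only $\delta$ by moving.

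If $m=1$, the safe resource is strictly dominated. Every correlated equilibrium then costs $4$, however small $\delta$ is. So an almost obedient scheme need not be close to any obedient one.

If $m\ge2$, the plan can be repaired. With probability $\delta m^2/(m-1)$, move one safe agent to a random linear resource without telling the others. The resulting risk deters the remaining safe agents. This is an exact correlated equilibrium of cost at most $(3+3\delta)m$. We will show that a repair is always possible when no single agent bears a noticeable share of the social cost.

### 1.2 Overview of results, challenges, and techniques.

All results concern symmetric SCGs whose costs are polynomials of fixed degree with nonnegative coefficients.

- **An approximation scheme (Theorem 1).** Optimal private signaling has a PTAS with exact obedience when the uncertainty has bounded rank and spread (Definition 1). Both conditions hold automatically for a single state. Hence the optimal correlated equilibrium has a PTAS with no further assumption.
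- **Exact obedience from approximate obedience (Theorem 2).** For arbitrary uncertainty, any scheme can be made exactly obedient. The additional cost is controlled by its total regret and by the largest cost of a single agent.
- **A tight limit (Theorem 3).** For affine costs and arbitrary uncertainty, the approximation threshold is $4/3$ under the Small-Set Expansion Hypothesis.

The exponent of our running time is a large polynomial in $1/\epsilon$, so Theorem 1 is a complexity result rather than a practical algorithm. We make no claim about computing the exact optimum.

The main challenge is exactness. Any discretization perturbs the $R(R-1)$ obedience constraints, and there may be no strictly obedient scheme to mix with. We therefore work in the dual and read the multipliers as the rates of a Markov chain on resources. Moving agents to a stationary distribution of this chain would satisfy the weighted constraint, but it loses all control of the cost. Instead we run the chain for a short exponential time, starting from a good approximate solution. This handles multipliers of all magnitudes at once. We then realize the resulting mean loads by integer loads with carefully chosen distributions.

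The second challenge is to find the approximate solution. After rescaling loads, resources fall into a bounded number of classes, and it suffices to enforce obedience between classes. The difficulty is that an optimal scheme may deter deviations through rare, very large overloads. Truncating at a higher level requires more classes, and having more classes requires a higher truncation level. The argument closes because the number of classes grows only polylogarithmically in the truncation level.

### 1.3 Additional related work.

Ieong et al. [7] compute optimal pure equilibria of SCGs. Yang, Iyer and Frazier [8] solve signaling with two resources, one of constant payoff. Castiglioni et al. [9] optimize over *ex ante* persuasive schemes in symmetric affine network games. That is a weaker incentive requirement, and they show that it is already NP-hard in asymmetric SCGs.

In nonatomic routing, Bhaskar et al. [10] prove a tight $4/3$ hardness for *public* signaling in general networks. Griesbach et al. [11] identify tractable cases of public signaling, and Zhu and Savla [12] treat private signaling by polynomial optimization.

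Reading multipliers as a Markov chain is due to Hart and Schmeidler [13]; see also Myerson [14]. Its use inside the ellipsoid method is due to Papadimitriou and Roughgarden [3], with an exact version in [15]. We also use rounding into classes in the style of Hochbaum and Shmoys [16], a Shapley–Folkman argument, and the small sample spaces of Koller and Megiddo [17]. Our reduction starts from [19]. It borrows the device of sampling tuples of neighbors from [20] and the link between small-set expansion and norm inequalities from [21].

## 2 Preliminaries.

### 2.1 Symmetric SCGs with polynomial costs.

Each of $N$ agents chooses any one of $R$ resources. A *configuration* is a vector $\mathbf n\in\mathbb Z_{\ge0}^R$ with $|\mathbf n|:=\sum_r n_r=N$. A state $\theta$ is drawn from a prior $\mu$ of full support on a finite set $\Theta$. An agent on resource $r$ pays
$$c_r^\theta(n_r)=\sum_{i=0}^d a^\theta_{r,i}\,n_r^i ,$$
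where the coefficients are nonnegative rationals and $d\ge1$ is fixed. As in [1], the input size counts every agent and every state.

Write $g_r^\theta(n)=c_r^\theta(n+1)$ for the cost of joining $r$, and $S_r^\theta(n)=n\,c_r^\theta(n)$ for the total cost on $r$. We drop indices when they are clear. Every cost function $c$ is nondecreasing and convex on $[0,\infty)$, and for $t\ge1$,
$$c(tx)\le t^dc(x),\qquad g(n)-c(n)\le \frac{d\,g(n)}{n+1},\qquad S(n+1)-S(n)\le(d+1)g(n). \tag{1}$$

For $x\ge0$, let $\mathrm{rd}(x)$ be the distribution on $\{\lfloor x\rfloor,\lceil x\rceil\}$ with mean $x$. We write $\nu(F)$ for the expectation of a function $F$ under a distribution $\nu$.

### 2.2 Uncertainty and private signaling.

Signals may be taken to be recommended actions [2]. Averaging over permutations of the agents preserves both cost and obedience. We therefore define a *scheme* $\pi$ as a distribution of $(\theta,\mathbf n)$ whose first marginal is $\mu$. Agents are assigned uniformly at random according to $\mathbf n$, and each learns only her own resource. A scheme is *explicit* if it is given as a list of outcomes with rational probabilities. Define
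$$G_{rr'}(\pi)=\mathbb E\big[S_r(n_r)-n_r\,g_{r'}(n_{r'})\big].$$
Note that $G_{rr}\le0$ always. The scheme is *obedient* if $G_{rr'}\le0$ for all $r,r'$. We use three quantities:
$$\mathrm{SC}(\pi)=\mathbb E\sum_rS_r(n_r),\qquad \mathrm{Reg}(\pi)=\sum_r\max_{r'}G_{rr'}(\pi)^+,\qquad \mathrm{Max}(\pi)=\mathbb E\max_{r:\,n_r\ge1}c_r(n_r).$$
Let $\mathrm{OPT}$ be the least social cost $\mathrm{SC}$ of an obedient scheme.

**Definition 1.** The *rank* of the uncertainty is the rank of the matrix $(a^\theta_{r,i})$ with rows $\theta$ and columns $(r,i)$. The uncertainty has *spread* at most $\Gamma$ if
$$c_r^\theta(x)\le\Gamma\big(c_r^{\theta'}(x)+\mathrm{OPT}/N\big)\qquad\text{for all } r,\theta,\theta' \text{ and all real } x\ge0 .$$

The rank is at most $k$ if there are $k$ states, or if the costs depend linearly on $k$ random factors. The spread is at most $\Gamma$ if, for example, each coefficient varies across states by a factor of at most $\Gamma$. Different resources may differ arbitrarily.

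## 3 The blessing of low-rank uncertainty.

**Theorem 1.** *Fix integers $d,k,\Gamma\ge1$. Given $\epsilon>0$ and a symmetric SCG with costs of degree at most $d$, rank at most $k$ and spread at most $\Gamma$, one can deterministically compute an obedient scheme of social cost at most $(1+\epsilon)\mathrm{OPT}$ in time $(\text{input size})^{\mathrm{poly}(1/\epsilon)}$.*

Taking a single state gives the following.

**Corollary 1.** *The social-cost-minimizing correlated equilibrium of a symmetric SCG with polynomial costs of fixed degree admits a PTAS whose output is an exact correlated equilibrium.*

We first show how to restore obedience, and then prove Theorem 1. The technical lemmas are proved in the appendices.

### 3.1 From approximate to exact obedience.

The next theorem needs no assumption on rank or spread.

**Theorem 2.** *Fix $d$. Given $\epsilon\in(0,1)$ and any explicit scheme $\pi$, one can compute an obedient scheme of social cost at most*
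$$(1+\epsilon)\,\mathrm{SC}(\pi)+O(1/\epsilon)\,\mathrm{Reg}(\pi)+\mathrm{poly}(1/\epsilon)\,\mathrm{Max}(\pi)$$
*in time $(\text{input size})^{\mathrm{poly}(1/\epsilon)}$.*

The case $m=1$ of Section 1.1 shows that the last term cannot be omitted.

*Proof.* If $\mathrm{SC}(\pi)=0$ then $\pi$ is already obedient, so assume otherwise. For multipliers $z_{sr}\ge0$ with $z_{rr}=0$, define
$$\mathcal L_z(\theta,\mathbf n)=\sum_rS_r(n_r)+\sum_{s,r}z_{sr}\big(S_s(n_s)-n_s\,g_r(n_r)\big).$$
In Steps 1–3 we fix $z$ and move each outcome $(\theta,\mathbf n)$ of $\pi$ to a random outcome $(\theta,\mathbf n')$. The expectation of $\mathcal L_z$ will then be bounded independently of $z$. Step 4 applies duality. Let $\tau\in(0,1/5]$ be a rational number, chosen later.

**Step 1: running the multipliers as a stopped random walk.**

Put $\gamma_r=\tau\sum_s z_{rs}$ and $q_r=1/(1+\gamma_r)$. Start every agent at her resource in $\mathbf n$. An agent at $r$ stops with probability $q_r$. With probability $q_r\tau z_{rs}$ she jumps to $s$ and repeats. Let $x_r$ be the expected number of agents who stop at $r$, which can be computed by solving a linear system. Then $\sum_rx_r=N$, and counting visits gives
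$$x_r=q_r(n_r+I_r),\qquad\text{where } I_r=\tau\sum_sz_{sr}x_s. \tag{2}$$
Define
$$w_r=q_rI_r,\qquad D_r=w_r\,g_r(n_r)-(1-q_r)S_r(n_r). \tag{3}$$

Let $Q_{sr}$ be the probability that a walk from $s$ jumps at least once and stops at $r$. Then $w_r=\sum_sn_sQ_{sr}$ and $\sum_rQ_{sr}=1-q_s\le1$. Since $Q$ does not depend on $(\theta,\mathbf n)$,
$$\mathcal D:=\mathbb E\sum_rD_r=-\sum_{s,r}Q_{sr}G_{sr}(\pi)\ \ge\ -\mathrm{Reg}(\pi). \tag{4}$$

**Step 2: choosing a load distribution for each resource.**

We have
$$\tau\mathcal L_z(\theta,\mathbf n')=\sum_r\Big[(\tau+\gamma_r)S_r(n'_r)-\tau\sum_sz_{sr}\,n'_s\,g_r(n'_r)\Big]. \tag{5}$$
If the new loads were independent, with laws $\nu_r$ of means $x_r$, the $r$-th term would have expectation $(\tau+\gamma_r)\nu_r(S_r)-I_r\nu_r(g_r)$. They cannot be exactly independent, because they sum to $N$, and $I_r$ may be arbitrarily large. The following lemma relies on independence only for a bounded part $J$ of the inflow $I$.

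**Lemma 1.** *There are $A=A(d)$ and $C_0=\mathrm{poly}(1/\tau)$ with the following property. Consider one resource, with $n,\gamma,q,I,x,w,D$ related as in (2) and (3). One can compute $J\in[0,I]$ and a distribution $\nu$ of mean $x$ on the integers in $[0,\max(n,\lceil x\rceil)]$ such that, with $j=\min\operatorname{supp}\nu$,*
$$(\tau+\gamma)\nu(S)-I\,g(j)-J\big(\nu(g)-g(j)\big)\ \le\ \tau S(n)-(1-\tau)D+A\tau^2\big(S(n)+w\,g(n)\big). \tag{6}$$
*Moreover, one of the following holds:*

1. *$J=0$ and $\nu=\mathrm{rd}(x)$.*
2. *$1\le n\le C_0$, $J\le C_0$, $\operatorname{supp}\nu\subseteq[0,4n]$, and either $\nu=\mathrm{rd}(x)$ or $1+\gamma\le C_0$.*

**Step 3: coupling the loads.**

**Lemma 2.** *Let $\nu_1,\dots,\nu_R$ be distributions on $\{0,\dots,N\}$ whose means $x_r$ sum to $N$, and let $M\ge1$ be an integer. In time $(\text{input size})^{O(M)}$ one can list the distribution of a random configuration $\mathbf n'$ such that $\mathbb En'_r=x_r$ and $n'_r$ always lies in the interval spanned by $\operatorname{supp}\nu_r$. Moreover, there are $\ell_r\ge0$ with $\sum_r\ell_r\le M$ such that, for every function $F$ from that interval to $[0,F_{\max}]$ and every $s\ne r$,*
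$$\mathbb EF(n'_r)\le\nu_r(F)+\ell_rF_{\max},\qquad \mathbb E\big[n'_sF(n'_r)\big]\ge x_s\big(\nu_r(F)-(\ell_r+1/M)F_{\max}\big).$$

Apply Lemma 2 to the distributions from Lemma 1. We compare the expected $r$-th term of (5) with the left side of (6). Whenever $\nu_r=\mathrm{rd}(x_r)$, the law of $n'_r$ is exactly $\nu_r$. Also $g_r(n'_r)\ge g_r(j)$ always. So under alternative 1 the expected term is at most the left side of (6).

Under alternative 2, take $F=g_r-g_r(j)$ and $F_{\max}=5^dc_r(n_r)$, and put $\Xi=\nu_r(F)-(\ell_r+1/M)F_{\max}$. Then
$$\tau\sum_sz_{sr}\,\mathbb E\big[n'_sF(n'_r)\big]\ \ge\ \max(0,I_r\Xi)\ \ge\ J\,\Xi .$$
If $\nu_r\ne\mathrm{rd}(x_r)$, the own-cost part of the term increases by at most $(\tau+\gamma_r)\ell_rS_r(n_r)\le C_0^2\ell_rc_r(n_r)$. Thus the expected term exceeds the left side of (6) by at most $C_1(\ell_r+1/M)c_r(n_r)$, where $C_1=C_0^2+5^dC_0$. This error occurs only when $n_r\ge1$.

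Set $M=\lceil C_1/\tau^2\rceil$. Summed over resources and averaged over $\pi$, the errors are at most $C_1M\,\mathrm{Max}(\pi)+\tau^2\mathrm{SC}(\pi)$. By (3), $\mathbb E\sum_rw_rg_r(n_r)\le\mathcal D+\mathrm{SC}(\pi)$. Therefore
$$\tau\,\mathbb E\mathcal L_z(\theta,\mathbf n')\le\big(\tau+(2A+1)\tau^2\big)\mathrm{SC}(\pi)-(1-\tau-A\tau^2)\mathcal D+C_1M\,\mathrm{Max}(\pi).$$
Choose $\tau=\Theta(\epsilon)$ with $(2A+2)\tau\le\epsilon$. Then $1-\tau-A\tau^2\in[0,1]$, and (4) gives
$$\mathbb E\mathcal L_z(\theta,\mathbf n')\ <\ v:=(1+\epsilon)\mathrm{SC}(\pi)+\frac{\mathrm{Reg}(\pi)}{\tau}+\frac{C_1M}{\tau}\mathrm{Max}(\pi). \tag{7}$$

**Step 4: recovering an obedient scheme.**

Call a scheme a *plan* if it uses one configuration per state. Given $z$, list the outcomes above and keep, for each state, a configuration that minimizes $\mathcal L_z$. By (7), the resulting plan violates its inequality in the linear system
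$$z\ge0,\qquad \mathrm{SC}(\phi)+\sum_{s\ne r}z_{sr}G_{sr}(\phi)\ge v\quad\text{for every plan }\phi .$$
So the system is infeasible, and we have a separation oracle for it. All its inequalities have polynomial encoding length. The ellipsoid method [22] therefore finds polynomially many plans whose inequalities, together with $z\ge0$, are already infeasible. By Farkas' lemma, some mixture of these plans has all $G_{sr}\le0$ and social cost below $v$. A linear program finds this mixture. ∎

### 3.2 Near-optimal private signaling.

*Proof of Theorem 1.* Constants in $O(\cdot)$ depend only on $d,k,\Gamma$.

**Step 1: normalization.**

In each state, greedily compute a minimizer of Rosenthal's potential $\Phi=\sum_r\sum_{j=1}^{n_r}c_r(j)$. It is a pure equilibrium, so recommending it is obedient. By (1), $\Phi\le\sum_rS_r\le(d+1)\Phi$. Hence this scheme costs between $\mathrm{OPT}$ and $(d+1)\mathrm{OPT}$. If its cost is zero, we return it. Otherwise we scale the costs so that it costs $N$. Then
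$$N/(d+1)\le \mathrm{OPT}\le N,\qquad c_r^\theta(x)\le\Gamma\big(c_r^{\theta'}(x)+1\big). \tag{8}$$

In some state the computed equilibrium $\mathbf n^\circ$ costs at most $N$. In that state some agent pays at most $1$. Any other agent could join her, so everyone pays at most $2^d$. With $L=\Gamma(2^d+1)$, we get
$$c_r^\theta(n_r^\circ)\le L\qquad\text{for all }\theta\text{ and all } r\text{ with }n_r^\circ\ge1. \tag{9}$$

Let $\eta$ be a sufficiently small constant multiple of $\epsilon^2$. Let $K=\lceil C\eta^{-2k(d+1)}\rceil$ for a sufficiently large constant $C$. We use the following integers, all polynomial in $K$:
$$\Lambda=LK^{2d},\qquad \Lambda'=2\Gamma(\Lambda+1),\qquad B=2^d\Gamma(\Lambda'+1),$$
$$U_0=BK^4,\qquad H_0=B(U_0+1)^d,\qquad U=KH_0,\qquad H=B(U+2)^d,\qquad Z=K^3UH.$$
Below, $U$ caps the rescaled loads and $H$ caps individual costs.

We will fix a threshold $N_0\ge Z^2$ that is polynomial in $1/\epsilon$. If $N<N_0$, we solve the exact linear program, which has at most $|\Theta|R^{N_0}$ variables. So assume $N\ge N_0$.

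**Step 2: grouping resources into few classes.**

*Discard* resource $r$ if $c_r^\theta(1)\ge\Lambda$ in every state. Discarded resources will never be recommended, although agents may still deviate to them. By (8), every retained resource has $c_r^\theta(1)\le\Lambda'/2$ in all states.

The *size* $\sigma_r$ of a retained resource is the least power of two with $\sigma_r\ge N$ or $\min_\theta c_r^\theta(\sigma_r)>\Lambda'$. Then $\sigma_r\ge2$. Applying (8) and (1) at $\sigma_r/2$ gives $c_r^\theta(\sigma_r)\le B$ in every state. Define the *shape* of $r$ by $p_r^\theta(u)=c_r^\theta(\sigma_ru)$. Call $r$ *small* if $\sigma_r\le Z$, *large* if $\sigma_r>N/Z$, and *medium* otherwise.

**Lemma 3.** *One can efficiently partition the retained resources into at most $K$ classes with two properties. First, each class consists either of medium resources or of resources of one common size. Second, any $r,s$ in the same class satisfy*
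$$|p_r^\theta(u)-p_s^\theta(u)|\le\eta\big(p_s^\theta(u)+1\big)\qquad\text{for all }\theta\text{ and }u\in[0,U+1]. \tag{10}$$

**Step 3: a relaxation with obedience between classes.**

A *load vector* is an integer vector $\mathbf n$ that vanishes on discarded resources, has $0\le n_r\le U\sigma_r$ on the others, and satisfies $|\mathbf n|\le(1+\eta)N$. For a class $T$, let $\sigma(T)$, $n(T)$ and $S(T)$ be the sums over $r\in T$ of $\sigma_r$, $n_r$ and $S_r(n_r)$. Let
$$g(T)=\sum_{r\in T}\frac{\sigma_r}{\sigma(T)}\,g_r(n_r).$$
The discarded resources are represented by one more deviation target $\bot$, with $g(\bot)=\Lambda$.

A *relaxed scheme* is a distribution over pairs of a state and a load vector, with first marginal $\mu$. Its *cost* is $\mathbb E\sum_TS(T)$ and its *deficit* is $\mathbb E(N-|\mathbf n|)^+$. Its *class regret* is $\sum_T\rho_T$, where
$$\rho_T=\max_{T'}\big(\mathbb E[S(T)-n(T)g(T')]\big)^+$$
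and $T'$ ranges over all classes and $\bot$.

**Lemma 4.** *Some relaxed scheme has cost at most $\mathrm{OPT}+\eta N$, class regret at most $\eta N$, and deficit at most $\eta N$.*

We can find an almost equally good one. Round each summand of $S(T)$ and $g(T)$ down to a multiple of $\eta/R$. The *signature* of a load vector in a given state is the list, over all classes, of $n(T)$ and these two rounded sums. There are $(NRH/\eta)^{O(K)}$ signatures. They are additive over resources, so dynamic programming finds a representative of every attainable signature in every state.

Replacing load vectors by their representatives preserves the deficit. It changes the cost by at most $\eta$ and the class regret by at most $\eta+2\eta N$. A linear program over the representatives therefore yields an explicit relaxed scheme with
$$\text{cost}\le\mathrm{OPT}+2\eta N,\qquad\text{class regret}\le4\eta N,\qquad\text{deficit}\le\eta N. \tag{11}$$

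**Step 4: from classes back to resources.**

Let every resource copy the rescaled load of a random member of its class. Each resource then inherits the incentives of its class, up to small errors.

**Lemma 5.** *From an explicit relaxed scheme satisfying (11), one can compute in polynomial time an explicit scheme $\pi$ with*
$$\mathrm{SC}(\pi)\le\mathrm{OPT}+O(\eta)N,\qquad\mathrm{Reg}(\pi)\le O(\eta)N,\qquad\mathrm{Max}(\pi)\le H.$$

Apply Theorem 2 to $\pi$ with accuracy $\sqrt\eta$. We obtain an obedient scheme of cost at most
$$\mathrm{OPT}+O(\sqrt\eta)N+\mathrm{poly}(1/\eta)\,H .$$
Choose $N_0$ so that the last term is at most $\eta N_0$. By (8), the cost is at most $(1+O(\sqrt\eta))\mathrm{OPT}\le(1+\epsilon)\mathrm{OPT}$. ∎

## 4 Hardness of symmetric SCGs with unrestricted uncertainty.

The proof above works because agents can learn only low-dimensional information about the state. With unrestricted states, a recommendation can single out a few attractive alternatives, and the relevant obedience constraints can encode a graph.

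The Small-Set Expansion Hypothesis [18] asserts that for every $\zeta>0$ there is $\delta>0$ for which the following is NP-hard: distinguish graphs in which some vertex set of volume $\delta$ has edge expansion at most $\zeta$ from graphs in which all such sets have expansion at least $1-\zeta$.

**Theorem 3.** *Assume the Small-Set Expansion Hypothesis. For every $\epsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ within a factor $4/3-\epsilon$ in symmetric SCGs with affine costs.*

The ratio is tight, since in every state a pure equilibrium costs at most $4/3$ times the social optimum [6].

*Proof.* View a weighted graph as a symmetric distribution of edges $(u,v)\in V\times V$ with marginal $\mathrm{vol}$. Put $\mathrm{in}(W)=\Pr[u,v\in W]$.

Raghavendra, Steurer and Tulsiani [19, Theorem 3.5] prove the following under the hypothesis. For all $q\in\mathbb N$ and $\zeta,\gamma>0$, it is NP-hard to distinguish two cases. In the first, there are $q$ disjoint sets of volume $1/q$, each with expansion at most $\zeta+o(\zeta)$. In the second, every set satisfies $\mathrm{in}(W)\le\Psi(\mathrm{vol}(W))+\gamma$. Here $\Psi(m)$ is the probability that two standard Gaussians of correlation $1-\zeta/2$ both fall in the upper tail of measure $m$.

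We have $\Psi(m)/m\to0$ as $m\to0$. So for all $\xi,\eta>0$ there is $\delta\in(0,1)$ such that, for all $q$ and $\gamma>0$, it is NP-hard to distinguish:

- **Case 1:** $V$ has a partition $V_1,\dots,V_q$ with $|q\,\mathrm{vol}(V_i)-1|\le\xi$ and $\mathrm{in}(V_i)\ge(1-\xi)\mathrm{vol}(V_i)$ for all $i$.
- **Case 2:** $\mathrm{in}(W)\le\eta\,\mathrm{vol}(W)+\gamma$ whenever $\mathrm{vol}(W)\le\delta$.

This form tolerates small changes in the weights. By rounding, we may assume that all positive edge probabilities are at least inverse polynomial, and that all vertices have positive volume.

Fix a small $\alpha$ with $1/\alpha$ an integer. Set $\Delta=\alpha^{-4}$, $\eta=\alpha^4/8$ and $\xi=\alpha/\Delta$, which determines $\delta$. Then set
$$t=4/\delta,\qquad q=\lceil2t^2/\alpha^6\rceil,\qquad\gamma=\eta\min\big(\delta/2,\ \alpha/(\Delta+1)\big).$$

**The game.** Draw $v_0$ from $\mathrm{vol}$ and then draw $\Delta$ independent random neighbors $v_1,\dots,v_\Delta$ of $v_0$. Let $p(e)$ be the probability of the tuple $e=(v_0,\dots,v_\Delta)$. Let $m_e(v)$ be the fraction of $v_1,\dots,v_\Delta$ equal to $v$. The resources are the vertices and the tuples of positive probability. We write each cost as a function of the fraction $x$ of all agents who use the resource.

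- For each tuple $e$ there is a state $\theta_e$ of probability $p(e)/2$. In it, $e$ costs $1$, each vertex $v$ with $m_e(v)>0$ costs $x/m_e(v)$, and every other resource costs $\Delta$.
- One more state $\theta_0$ has probability $1/2$. In it, each tuple $e$ costs $\alpha x/(q\,p(e))$ and each vertex $v$ costs $x/(\alpha q\,\mathrm{vol}(v))$.

The number of resources and all slopes are polynomially bounded. Take $N$ to be a sufficiently large polynomial. Then rounding fractional loads, and replacing $g$ by $c$, changes each total below by at most $\alpha N$. We report costs and gains divided by $N$.

**Case 1.** In state $\theta_e$, put half of the agents on $e$ and a fraction $m_e(v)/2$ on each vertex $v$. This costs $3/4$.

Let $E_i$ be the set of tuples contained in $V_i$. A union bound gives $(1-\alpha)\mathrm{vol}(V_i)\le p(E_i)\le\mathrm{vol}(V_i)$. In state $\theta_0$, choose $i$ uniformly. Spread a fraction $1-\alpha$ of the agents over $E_i$ in proportion to $p$, and the rest over $V_i$ in proportion to $\mathrm{vol}$. The used tuples cost $O(\alpha)$ and the used vertices cost $1\pm O(\alpha)$. So this state costs $O(\alpha)$, and it contributes at most $O(\alpha)$ to the regret.

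In the states $\theta_e$, the only profitable moves are from $e$ to a vertex $v$ with $m_e(v)>0$. Such a move gains $p(e)/8$ in expectation. If $e\in E_i$, the same move loses $(1-O(\alpha))p(e)/2$ in state $\theta_0$. Tuples in no $E_i$ have total probability at most $\alpha$.

This scheme therefore has $\mathrm{SC}\le(3/8+O(\alpha))N$, $\mathrm{Reg}=O(\alpha)N$ and $\mathrm{Max}=O(1)$. For $N$ large, Theorem 2 with accuracy $\sqrt\alpha$ gives
$$\mathrm{OPT}\le\big(3/8+O(\sqrt\alpha)\big)N .$$

**Case 2.** Norms of functions on vertices and on tuples are $L^2$ norms with respect to $\mathrm{vol}$ and $p$, respectively.

**Lemma 6.** *In Case 2 there is $W\subseteq V$ with $\mathrm{vol}(W)\le\alpha/(\Delta+1)$ and the following property. If $Y:V\to\mathbb R_{\ge0}$ vanishes on $W$ and $\mathbb EY\le1$, then the function $\bar Y(e)=\mathbf 1[v_0\notin W]\sum_vm_e(v)Y(v)$ satisfies*
$$\|\bar Y\|^2\le2\alpha^4\|Y\|^2+8t^2.$$

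Call a tuple *good* if it avoids $W$. Good tuples have total probability at least $1-\alpha$. Set $z_{ev}=m_e(v)/\alpha$ for good $e$, and set all other multipliers to zero. By weak duality, $\mathrm{OPT}\ge\sum_\theta\mu_\theta\min_{\mathbf n}\mathcal L_z(\theta,\mathbf n)$.

In state $\theta_e$ no vertex costs more than $\Delta$, so the multiplier terms of tuples other than $e$ are nonnegative. In particular the Lagrangian is nonnegative if $e$ is not good. Suppose $e$ is good. Let $x$, $y$ and $w=1-x-y$ be the fractions of agents on $e$, on the vertices with $m_e(v)>0$, and elsewhere. By Cauchy–Schwarz, the Lagrangian is at least
$$x+y^2+\Delta w+\frac{x(1-y)}\alpha\ \ge\ 1-x+(\Delta-2)w+\frac{x^2}\alpha\ \ge\ 1-\frac\alpha4 ,$$
where we used $y^2\ge1-2(x+w)$.

In state $\theta_0$, let $x_e$ and $x_v$ be the fractional loads. Put $X(e)=x_e/p(e)$ and $Y(v)=\mathbf 1[v\notin W]\,x_v/\mathrm{vol}(v)$. Dropping nonnegative terms and using Lemma 6, the Lagrangian is at least
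$$\frac1q\Big(\alpha\|X\|^2+\frac{\|Y\|^2}\alpha-\frac{\langle X,\bar Y\rangle}{\alpha^2}\Big)\ \ge\ \frac1{\alpha q}\Big(\|Y\|^2-\frac{\|\bar Y\|^2}{4\alpha^4}\Big)\ \ge\ -\frac{2t^2}{\alpha^5q}\ \ge\ -\alpha .$$
Hence $\mathrm{OPT}\ge(1/2-O(\alpha))N$. The ratio between the two cases tends to $4/3$ as $\alpha\to0$. ∎

**Remark.** These instances have both unbounded rank and unbounded spread. We do not know whether bounding only one of the two suffices for a PTAS.

## A Proofs of Lemmas 1 and 2.

### A.1 Proof of Lemma 1.

Write $b(i)=c(i+1)-c(i)$, which is nonnegative and nondecreasing. From (2) and (3),
$$x-n=I-\gamma x=w-(1-q)n,\qquad I=(1+\gamma)w,\qquad w\le x,\qquad D=(x-n)c(n)+w\,b(n).$$
Define
$$X=\nu(S)-S(n)-D=\nu(S)-x\,c(n)-w\,b(n),$$
$$P=I\,g(j)+J\big(\nu(g)-g(j)\big)-\gamma\,\nu(S)-D.$$
Inequality (6) says exactly that $\tau X-P\le A\tau^2\big(S(n)+w\,g(n)\big)$.

If $\nu=\mathrm{rd}(x)$, then $j=\lfloor x\rfloor$, and with $f=x-j$ we have
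$$\nu(S)=x\,\nu(c)+f(1-f)b(j)\le x\,g(j),\qquad \nu(g)\ge\nu(c)+b(j). \tag{12}$$

**Case (a): $n=0$, or $n\ge\tau^{-2}$, or $x\le\tau^2$, or $x\ge4n$.**

Take $\nu=\mathrm{rd}(x)$ and $J=0$, and put $h=g(j)-c(n)$. By (12), $X\le xh-w\,b(n)$ and $P\ge(x-n)h-w\,b(n)$. So
$$\tau X-P\le\big(\tau x-(x-n)\big)h+(1-\tau)w\,b(n). \tag{13}$$
We have $h\le0$ when $x<n$, and $h\ge0$ otherwise. Hence the first term of (13) is nonpositive unless $n\le x<n/(1-\tau)$.

- If $n=0$, then $w=x$ and (13) equals $-(1-\tau)x(h-b(0))\le0$.
- If $n\ge\tau^{-2}$, then $w\,b(n)\le d\tau^2w\,g(n)$ by (1). When the first term is positive, $x+1\le(1+3\tau)n$. Then $h=O(\tau)c(n)$, and that term is $O(\tau^2)S(n)$.
- If $n\ge1$ and $x\le\tau^2$, then (13) is at most $\tau^2g(n)\le2^d\tau^2S(n)$.
- If $n\ge1$ and $x\ge4n$, then $h\ge4b(n)$, and (13) is at most $xh(\tau-\tfrac34+\tfrac14)\le0$.

In the remaining cases, $1\le n<\tau^{-2}$ and $\tau^2<x<4n$. Put $J_0=\tau^{-2}(4\tau^{-2})^{d+1}$ and $C_0=2\tau^{-2}J_0$. If $I\le J_0$, then $1+\gamma=(n+I)/x\le C_0$. So each choice below satisfies alternative 2.

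**Case (b): $I>J_0$.**

Take $\nu=\mathrm{rd}(x)$ and $J=J_0$. Let $\hat c=\nu(S)/x$. This is an average of $c(\lfloor x\rfloor)$ and $c(\lceil x\rceil)$, so $\hat c\le g(j)$ and $(x-n)(\hat c-c(n))\ge0$. Using $\gamma x=I-(x-n)$, we get
$$P\ge J_0\big(\nu(g)-\hat c\big)-w\,b(n).$$
By (12), $\nu(g)-\hat c\ge b(j)\big(1-f(1-f)/x\big)$. The last factor equals $x$ if $j=0$ and is at least $3/4$ otherwise. Thus $\nu(g)-\hat c\ge\tau^2b(0)$.

Both $x(\hat c-c(n))$ and $w\,b(n)$ are at most $4n\big(c(4n)-c(0)\big)$. Since the coefficients of $c$ are nonnegative, this is at most $(4n)^{d+1}b(0)$. Therefore
$$\tau X-P\le\big((4n)^{d+1}-J_0\tau^2\big)b(0)\le0 .$$

**Case (c): $I\le J_0$ and $x\ge n$.**

Take $\nu=\mathrm{rd}(x)$ and $J=I$. Put $h=\nu(c)-c(n)$. Since $j\ge n$, we have $h\ge f\,b(j)$ and $b(n)\le b(j)$. By (12),
$$P\ge(x-n)h+(I-w-\gamma f)\,b(j)\ge(x-n)h,$$
because $I-w=\gamma w$ and $w\ge x-n\ge f$. Also $X\le(x+1)h\le5nh$. So $\tau X-P\le0$ unless $x-n<5\tau n$. In that event, convexity of the piecewise linear interpolation of $c$ gives
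$$h\le5\tau\big(c(2n)-c(n)\big)\le5\cdot2^d\tau\,c(n).$$
Hence $\tau X-P\le25\cdot2^d\tau^2S(n)$.

**Case (d): $I\le J_0$ and $x<n$.**

Here $\gamma>0$. Put $m=I/\gamma$, so that $x=qn+(1-q)m$ and $m<n$. Let $\nu'=\mathrm{rd}(m)$. Let $\nu$ keep the load $n$ with probability $q$, and otherwise draw a fresh load from $\nu'$. Take $J=I$.

The support of $\nu$ lies in $[0,n]$, so $\nu(S)\le x\,c(n)$ and $X\le0$. Since $q\big(I\,g(n)-\gamma S(n)\big)=D$,
$$P=(1-q)\gamma\big(m\,\nu'(g)-\nu'(S)\big)\ge0$$
by (12) applied to $\nu'$. ∎

### A.2 Proof of Lemma 2.

Split the resources into $M$ groups using a random member of a universal hash family of polynomial size. Two given resources share a group with probability at most $1/M$.

For each group, consider the polytope of tuples of distributions $(\nu'_r)$, indexed by the group, such that $\operatorname{supp}\nu'_r\subseteq\operatorname{supp}\nu_r$ and the sum of the means is the same as for $(\nu_r)$. It is defined by nonnegativity and by one more equation than the group has members. So at a vertex, all but at most one of the $\nu'_r$ are point masses.

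Write $(\nu_r)$ as a convex combination of polynomially many vertices, and sample a vertex, independently for each group. Call $r$ *exceptional* if $\nu'_r$ is not a point mass, and let $\ell_r$ be the probability of this event. Then $\sum_r\ell_r\le M$.

The means $y_r$ of the sampled distributions sum to $N$. Round them by systematic sampling: with $\omega$ uniform in $[0,1)$, set
$$n'_r=\lfloor\omega+y_1+\dots+y_r\rfloor-\lfloor\omega+y_1+\dots+y_{r-1}\rfloor.$$
This preserves the sum, has at most $R+1$ outcomes, and gives $n'_r$ the conditional law $\mathrm{rd}(y_r)$. The claims about means, ranges and running time follow.

We always have
$$|F(n'_r)-\nu'_r(F)|\le F_{\max}\mathbf 1[r\text{ exceptional}],$$
which gives the first inequality. For the second, condition on the partition. If $s$ and $r$ are in different groups, then $y_s$ is independent of $\nu'_r$. So
$$\mathbb E[n'_sF(n'_r)]\ge x_s\big(\nu_r(F)-F_{\max}\Pr[r\text{ exceptional}]\big).$$
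If they share a group, then $\mathbb E[n'_sF(n'_r)]\ge0\ge x_s(\nu_r(F)-F_{\max})$. Averaging over the partition finishes the proof. ∎

## B Proofs of Lemmas 3, 4 and 5.

### B.1 Proof of Lemma 3.

Write $p_r^\theta(u)=\sum_i\alpha_{r,i}^\theta u^i$. The vectors $\alpha_{r,i}\in[0,B]^\Theta$ lie in a subspace of dimension at most $k$, on which we use the maximum norm. Put
$$\delta=\frac{\eta}{2(d+1)(U+1)^d},\qquad\kappa=\frac{\eta}{4(d+1)\Gamma}.$$

Place all vectors of norm at most $\delta$ in one cell. For the remaining vectors with norm in $(2^t,2^{t+1}]$, greedily choose a maximal $\kappa2^t$-separated subset, and assign each vector to a nearest chosen one. Each resulting cell has diameter at most $2\kappa2^t$. By volume comparison there are at most $(1+4/\kappa)^k$ cells for each $t$. So there are $O(\eta^{-k}\log K)$ cells in total.

Label each retained resource by the cells of its $d+1$ coefficient vectors. If it is small or large, also record its size, which takes $O(\log K)$ values. The classes are the sets of resources with equal labels. Their number is
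$$O\big(\eta^{-k(d+1)}\log^{d+2}K\big)=O\big(\sqrt K\log^{d+2}K\big),$$
which is at most $K$ when $C$ is large.

By (8), $\|\alpha_{s,i}\|u^i\le\max_{\theta'}p_s^{\theta'}(u)\le\Gamma(p_s^\theta(u)+1)$ for each $i$. So for $r,s$ in one class and $u\le U+1$,
$$|p_r^\theta(u)-p_s^\theta(u)|\le\sum_i\big(2\kappa\|\alpha_{s,i}\|+\delta\big)u^i\le\eta\big(p_s^\theta(u)+1\big).\qquad∎$$

### B.2 Proof of Lemma 4.

Let $(\theta,\mathbf n)$ be drawn from an optimal obedient scheme. Its cost is at most $N$.

**Cost $\Lambda$ deters every class.** Consider $r$ with $n_r^\circ\ge1$. If $n_r+1\le K^2n_r^\circ$, then $g_r(n_r)\le\Lambda$ by (1) and (9). Otherwise $n_r\ge1$ and $n_r^\circ g_r(n_r)\le2^{d+1}S_r(n_r)/K^2$. Sum the obedience constraints over all resources of a class $T$, and average over deviation targets $r$ with weights $n_r^\circ/N$. Since $n(T)\le N$, we obtain
$$\mathbb E\big[S(T)-\Lambda\,n(T)\big]\le2^{d+1}N/K^2. \tag{14}$$

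**The relaxed scheme.** Call a class *thin* if $\sigma(T)<N/(BK^2)$, and *thick* otherwise. Define $\tilde n_r=0$ on discarded resources, $\tilde n_r=\sigma_r$ on thin classes, and $\tilde n_r=\min(n_r,U\sigma_r)$ on thick classes. A tilde marks quantities computed from $\tilde{\mathbf n}$.

The thin classes hold at most $N/(BK)$ agents, each paying at most $B$. So $\tilde{\mathbf n}$ is a load vector, and the cost is at most $\mathrm{OPT}+N/K$. The thin classes contribute at most their cost, $N/K$, to the class regret. Their members have $\sigma_r<N$ and hence $c_r(\sigma_r)>\Lambda'$. So $\tilde g(T')\ge\Lambda$ for every thin $T'$.

**The deficit.** Each agent removed from a discarded resource or a thin class paid at least $\Lambda$. In expectation there are at most $N/\Lambda$ of them.

If $n_r>U\sigma_r$, then $\sigma_r<N$, so $c_r(\sigma_r)-c_r(0)\ge\Lambda'/2\ge1$. Convexity gives $c_r(n_r)\ge U$. Therefore
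$$\sum_{T\text{ thick}}\mathbb E\big[n(T)-\tilde n(T)\big]\le N/U, \tag{15}$$
and the deficit is $O(N/K)$.

**The regret of thick classes.** We claim that for every thick $T$ and every target $T'$,
$$\mathbb E\big[\tilde S(T)-\tilde n(T)\tilde g(T')\big]\le2^{d+1}N/K^2+H_0\,\mathbb E\big[n(T)-\tilde n(T)\big]. \tag{16}$$
If $T'$ is thin or equals $\bot$, this follows from (14), since $\tilde S(T)\le S(T)$ and $\Lambda\le H_0$.

Suppose $T'$ is thick. Let $g_0(T')$ be the part of the sum $g(T')$ that comes from resources with $n_r\le U_0\sigma_r$. Then $g_0(T')\le\min(H_0,\tilde g(T'))$. Each other resource in $T'$ satisfies $\sigma_rg_r(n_r)\le2^dS_r(n_r)/U_0$. Hence
$$\mathbb E\big[g(T')-g_0(T')\big]\le\frac{2^dN}{U_0\,\sigma(T')}\le\frac{2^d}{K^2}.$$
In every outcome,
$$\tilde n(T)\tilde g(T')\ge n(T)g(T')-N\big(g(T')-g_0(T')\big)-H_0\big(n(T)-\tilde n(T)\big).$$
Obedience gives $\mathbb E[S(T)-n(T)g(T')]\le0$, and (16) follows.

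Sum (16) over at most $K$ classes and use (15). The class regret is $O(N/K)$. For $C$ large, all the $O(N/K)$ terms are at most $\eta N$. ∎

### B.3 Proof of Lemma 5.

Draw $(\theta,\mathbf n)$ from the relaxed scheme and put $u_s=n_s/\sigma_s\in[0,U]$. Each retained resource $r$ receives a *donor* $s$ from its own class $T$, where $s$ has probability $\sigma_s/\sigma(T)$. In small and medium classes the donors are independent. In a large class they form a uniformly random permutation. Different classes are independent. Given the donors, draw independently
$$n'_r\sim\mathrm{rd}\big((1-3\eta)\,\sigma_ru_s\big).$$
Discarded resources stay empty. We first bound the costs and gains of $\mathbf n'$, and then correct its total.

Shapes are convex and at most $H$ on $[0,U+2]$. So for $\sigma>Z$ and $u\le U$,
$$p_r(u+1/\sigma)-p_r(u)\le H/Z\le\eta. \tag{17}$$

**Own costs.** If $\sigma_r=\sigma_s$, then $n'_r\le\sigma_ru_s$. Otherwise the class is medium and $n'_r\le\sigma_ru_s+1$. In both cases (10) and (17) give $c_r(n'_r)\le(1+\eta)c_s(n_s)+2\eta$. Averaging over the donor,
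$$\mathbb E\,S_r(n'_r)\le\frac{\sigma_r}{\sigma(T)}\,\mathbb E\big[(1+\eta)S(T)+2\eta\,n(T)\big]. \tag{18}$$

**Deviation costs.** Let $r'\ne r$ belong to class $T'$ and have donor $s'$. By Jensen's inequality and (1), the conditional expectation of $g_{r'}(n'_{r'})$ is at least $(1-3\eta)^dp_{r'}(u_{s'}+1/\sigma_{r'})$. By (17) and (10),
$$p_{r'}(u_{s'}+1/\sigma_{r'})\ge p_{r'}(u_{s'}+1/\sigma_{s'})-\eta\ge(1-\eta)g_{s'}(n_{s'})-2\eta .$$
Put $\omega=(1-3\eta)^{d+2}$. Given $(\theta,\mathbf n)$ and the donors, $n'_r\,g_{r'}(n'_{r'})$ thus has expectation at least $\sigma_ru_s\big(\omega\,g_{s'}(n_{s'})-2\eta\big)$.

If $s$ and $s'$ are independent given $(\theta,\mathbf n)$, then
$$\frac{\sigma(T)}{\sigma_r}\,\mathbb E\big[\sigma_ru_s\,g_{s'}(n_{s'})\big]=\mathbb E\big[n(T)g(T')\big]\ge\mathbb ES(T)-\rho_T .$$
Otherwise $T=T'$ is a large class with $t\ge2$ members, and $(s,s')$ is a uniformly random pair of distinct members. By (17), $\sum_{s\in T}n_sg_s(n_s)\le S(T)+\eta\,n(T)$. The same left side then equals
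$$\frac{\mathbb E\big[t\,n(T)g(T)-\sum_{s\in T}n_sg_s(n_s)\big]}{t-1}\ \ge\ \mathbb ES(T)-2\rho_T-\eta\,\mathbb E\,n(T).$$

Together with (18), both cases give
$$\mathbb E\big[S_r(n'_r)-n'_r\,g_{r'}(n'_{r'})\big]\le\frac{\sigma_r}{\sigma(T)}\Big(2\rho_T+O(\eta)\,\mathbb E\big[S(T)+n(T)\big]\Big).$$
For a discarded $r'$, replace $g_{r'}$ by its lower bound $\Lambda$. The target $\bot$ then gives the same estimate. Summing over $r$ and using (11), the vector $\mathbf n'$ has regret $O(\eta)N$ and cost at most $\mathrm{OPT}+O(\eta)N$.

**Too many agents.** Given $(\theta,\mathbf n)$, the total $|\mathbf n'|$ has mean $(1-3\eta)|\mathbf n|\le(1-2\eta)N$. Conditioning further on the permutations leaves this mean unchanged and makes the coordinates independent. Each coordinate then has variance at most $UN/Z$ times its mean. Indeed, small and medium resources have $n'_r\le UN/Z$, and large ones are only rounded. So $\operatorname{Var}|\mathbf n'|\le UN^2/Z$.

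On the event $|\mathbf n'|>N$, the total exceeds its mean by at least $2\eta|\mathbf n'|$. Hence
$$\mathbb E\big[|\mathbf n'|\,\mathbf 1[|\mathbf n'|>N]\big]\le\frac{UN}{4\eta^2Z}\le\frac{\eta N}H .$$
On this event, replace $\mathbf n'$ by the zero vector. The cost does not increase. All deviation costs used above are at most $H$, so the regret bound increases by at most $\eta N$. The expected number of missing agents is now at most $5\eta N$.

**Too few agents.** While $|\mathbf n'|<N$, add an agent to a resource with $n'_r<n_r^\circ$. By (1) and (9), each addition raises one $S_r$ by at most $(d+1)L$, and it decreases no product $n'_s\,g_{r'}(n'_{r'})$. So the cost and the regret each grow by $O(\eta)N$. The result is a configuration in which every agent pays at most $\max(H,L)=H$.

**Making the scheme explicit.** Given $(\theta,\mathbf n)$, the analysis uses only the laws of the pairs $(n'_r,n'_{r'})$ before the two corrections. We preserve these laws on a support of polynomial size, as in [17].

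Generate $\mathbf n'$ one coordinate at a time, with each large resource as its own donor. Then shuffle each large class by the random transpositions of the Fisher–Yates procedure. Every step has polynomially many outcomes, and its effect on the pair laws depends only on the previous pair laws.

After each step, replace the current distribution by a basic feasible solution of the linear system that prescribes its pair laws. This system has polynomially many equations, a $0/1$ matrix, and right-hand sides of polynomial encoding length. So the supports and the probabilities remain of polynomial size. Applying the two corrections to each listed outcome gives $\pi$. ∎

## C Proof of Lemma 6.

Let $W$ maximize $\mathrm{in}(W)-2\eta\,\mathrm{vol}(W)$ among sets of volume at most $\delta$. The maximum is nonnegative, so Case 2 gives
$$\mathrm{vol}(W)\le\gamma/\eta=\min\big(\delta/2,\ \alpha/(\Delta+1)\big).$$
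Suppose $W'$ is disjoint from $W$ and $\mathrm{vol}(W')\le\delta/2$. Comparing $W$ with $W\cup W'$ shows that $\mathrm{in}(W')\le2\eta\,\mathrm{vol}(W')$.

Let $f\ge0$ be supported on such a set $W'$. Integrating over the level sets of $f^2$ gives $\mathbb E\min(f(u),f(v))^2\le2\eta\|f\|^2$ for a random edge $(u,v)$. Also $\mathbb E\max(f(u),f(v))^2\le2\|f\|^2$. By Cauchy–Schwarz,
$$\mathbb E[f(u)f(v)]\le2\sqrt\eta\,\|f\|^2.$$
The random walk operator restricted to $W'$ is self-adjoint with nonnegative entries, so its norm is at most $2\sqrt\eta$.

Let $\mathcal A$ be the walk operator followed by setting the values on $W$ to zero. Put
$$Y_1=Y\,\mathbf 1[Y>t],\qquad F=\mathcal AY_1,\qquad F_1=F\,\mathbf 1[F>t].$$
Both $Y$ and $F$ have mean at most $1$. So $Y_1$ and $F_1$ are supported on a common set of volume at most $2/t=\delta/2$ that avoids $W$. Therefore
$$\|F\|^2\le\langle F_1,\mathcal AY_1\rangle+t\le2\sqrt\eta\,\|F\|\,\|Y\|+t,$$
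which gives $\|F\|\le2\sqrt\eta\|Y\|+\sqrt t$. Since $0\le Y-Y_1\le t$, we get $\|\mathcal AY\|\le2\sqrt\eta\|Y\|+2t$.

Finally, the vertices $v_1,\dots,v_\Delta$ are independent given $v_0$. Hence
$$\|\bar Y\|^2\le\|\mathcal AY\|^2+\frac{\|Y\|^2}{\Delta}\le\Big(8\eta+\frac1\Delta\Big)\|Y\|^2+8t^2=2\alpha^4\|Y\|^2+8t^2.\qquad∎$$
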